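\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\numberwithin{equation}{section}

\title{Fr\'echet differentiability of mild solutions to SPDEs with jumps\\
  via the converse of Taylor's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Marinelli and Scarpa on the
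  $n$-th order Fr\'echet differentiability, with respect to the initial
  datum, of mild solutions to jump-diffusions in Hilbert spaces. The
  coefficients are Lipschitz continuous, and their higher derivatives
  may grow with polynomial order $m$. We show that the formal Taylor
  polynomial of the solution map is an approximate solution to the
  equation, and conclude by a converse of Taylor's theorem. All orders
  are obtained at once. The argument also weakens the condition for
  differentiability from $L^q$ to $L^p$, replacing
  $q>p\,(m+n)!/(m+1)!$ by $q>(m+n)p$ for $n\geq2$. The factor $m+n$
  cannot be lowered.
\end{abstract}

\section{Introduction}
This note concerns the dependence on the initial datum $x$ of the mild
solution to
\begin{equation}
  \label{eq:1}
  du + Au\,dt = f(t,u)\,dt + B(t,u)\,dW
  + \int_Z G(t,z,u_-)\,\bar\mu(dt,dz), \qquad u(0)=x,
\end{equation}
in a Hilbert space $H$. The operator $-A$ generates a contraction
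semigroup, and the noise consists of a cylindrical Wiener process $W$
and a compensated random measure $\bar\mu$. The coefficients may be
random. They are Lipschitz continuous and $n$ times Fr\'echet
differentiable, their higher derivatives may grow like the $m$-th power
of the norm, and the last one need not be continuous. The exact
hypotheses are given in Sections~\ref{sec:WP} and~\ref{sec:F}.

Marinelli and Scarpa \cite[Theorem~6.5]{MS} proved that $x\mapsto u$ is
$n$ times Fr\'echet differentiable from $L^q(\Omega;H)$ to the space
$\bS^p$ of c\`adl\`ag processes with $p$-integrable supremum if
\begin{equation}
  \label{eq:MS}
  q>\frac{(m+n)!}{(m+1)!}\,p,
\end{equation}
and that its derivatives solve the formally differentiated equations.
Their proof, the only one we know of, treats in turn G\^ateaux
derivatives, first Fr\'echet derivatives, and higher derivatives of the
superposition operators defined by $f$, $B$ and $G$. It ends with an
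induction in which each order costs a factor in integrability.

We argue differently. The formally differentiated equations provide a
candidate Taylor polynomial for the solution map. When it is inserted
in \eqref{eq:1}, the defect is a Taylor remainder of the coefficients,
which can be estimated pointwise. The contraction estimate that gives
well-posedness shows that the true solution is as close to the
polynomial as the defect is small. A converse of Taylor's theorem then
gives differentiability. Compared with \cite{MS}: (a) no difference
quotient of a derivative process is estimated, no superposition
operator is differentiated, and the first order needs no separate
treatment; (b) there is only one probabilistic passage to the limit,
whatever the value of $n$; (c) for $n\geq2$ it suffices that
$q>(m+n)p$, which is strictly weaker than \eqref{eq:MS} if $n\geq3$.
Besides basic calculus, we use without proof only the standard maximal
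inequalities for stochastic convolutions.

Derivatives with respect to the initial datum are the usual route to
classical solutions of Kolmogorov equations. For Poisson noise they
were studied up to order two in \cite{MPR}. For Wiener noise,
derivatives of arbitrary order were obtained in \cite{AJKW} (in the
Fr\'echet sense, for analytic semigroups and coefficients with bounded
derivatives) and in \cite{Ros} (in the G\^ateaux sense, through a
theorem on parametric contractions).

The individual tools below are known, and our contribution lies in
combining them through the pointwise estimate of Lemma~\ref{lm:R}.
Expanding a solution in a small parameter by solving linear equations
recursively is classical, see \cite[Chapter~2]{FW}. For the converse of
Taylor's theorem in Banach spaces see \cite{AR,Joh}. The variant we
need, where continuity of the last derivative is replaced by a bound,
is of the type due to Oliver \cite{Oli} in one variable and to Fischer
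\cite{Fis} in several; we prove it in full. Indexing the differentiated
equations by set partitions and estimating them by H\"older's
inequality follows \cite{AJKW} and \cite[Proposition~6.2]{MS}. The
truncation that ends our proof is the one used for first derivatives in
\cite[Theorem~5.1]{MS}. We also use Bielecki's exponential weights and
an interpolation inequality of Landau--Kolmogorov type.

Section~\ref{sec:prel} collects the facts from differential and
stochastic calculus. In \S\ref{sec:WP} we prove well-posedness,
together with an error bound for approximate solutions, and in
\S\ref{sec:F} we prove the main result, Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prel}
\subsection{Notation}
We fix $T>0$, a probability space with a filtration
$(\cF_t)_{t\in[0,T]}$ satisfying the usual conditions, and real
separable Hilbert spaces $H$ and $K$. The process $W$ is a cylindrical
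Wiener process on $K$. The integer-valued quasi-left-continuous random
measure $\mu$ on $[0,T]\times Z$, with $Z$ a Blackwell space, has
compensator $\nu$, and $\bar\mu:=\mu-\nu$.

For a c\`adl\`ag process $v$, let $v_-$ be its left-limit process,
$v_t^*:=\sup_{s\leq t}\norm{v(s)}$ and $v^*:=v^*_T$. For $r\geq1$, the
norm of $L^r(\Omega)$ is written $\norm{\cdot}_r$, and
$\bL^r:=L^r(\Omega,\cF_0;H)$. The Banach space $\bS^r$ consists of the
adapted c\`adl\`ag $H$-valued processes with
$\norm{v}_{\bS^r}:=\norm{v^*}_r<\infty$. We write $\cL^2(K,H)$ for the
Hilbert--Schmidt operators, $\cL_k(E;F)$ for the bounded $k$-linear
maps between Banach spaces, and $\Pi_k$ for the set of partitions of
$\{1,\ldots,k\}$. Constants implicit in $\lesssim$ depend only on $T$,
on the exponents, and on the bounds in the hypotheses.

\subsection{Taylor's formula and its converse}
Let $E$, $F$ be Banach spaces and let $\phi:E\to F$ be $n$ times
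Fr\'echet differentiable. The derivatives $D^j\phi(a)$ are symmetric.
With $\cT_a^k(\zeta):=\sum_{j=0}^k D^j\phi(a)\zeta^j/j!$, Taylor's
formula gives
\begin{gather}
  \norm{\phi(a+\zeta)-\cT_a^{k}(\zeta)}\lesssim
  \sup_{s\in[0,1]}\norm{D^n\phi(a+s\zeta)}\,\norm{\zeta}^n,
  \qquad k\in\{n-1,n\}, \label{eq:lagr}\\
  \phi(a+\zeta)-\cT_a^n(\zeta)=o(\norm{\zeta}^n)
  \quad\text{as }\zeta\to0. \label{eq:peano}
\end{gather}
Neither statement requires continuity of $D^n\phi$, see
\cite[Chapter~1, \S5]{Car}. For a smooth curve $\gamma$ in $E$ and
$1\leq k\leq n$, the chain rule reads
\begin{equation}
  \label{eq:chain}
  (\phi\circ\gamma)^{(k)}=\sum_{\pi\in\Pi_k}
  D^{\abs{\pi}}\phi(\gamma)\bigl(\gamma^{(\abs{b})}\bigr)_{b\in\pi}.
\end{equation}
Moreover, every continuous polynomial $Q:E\to F$ of degree at most $n$
satisfies
\begin{equation}
  \label{eq:poly}
  \norm{D^jQ(0)}\lesssim\rho^{-j}\sup_{\norm{\zeta}\leq\rho}\norm{Q(\zeta)},
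  \qquad \rho>0,\quad 0\leq j\leq n.
\end{equation}
Indeed, by scaling we may take $\rho=1$. By Lagrange interpolation,
$D^jQ(0)\zeta^j$ is a fixed linear combination of the values
$Q(i\zeta/n)$, $0\leq i\leq n$, and polarization gives \eqref{eq:poly}.

\begin{lemma}
  \label{lm:conv}
  Let $n\geq1$ and $U=U_0:E\to F$. For $x\in E$ and $1\leq k\leq n$ let
  $U_k(x)\in\cL_k(E;F)$ be symmetric, and set
  \[
    P_x(h):=\sum_{k=0}^n\frac{1}{k!}U_k(x)h^k,\qquad
    \Delta(x,h):=U(x+h)-P_x(h).
  \]
  Assume that
  \begin{itemize}
  \item[\emph{(a)}] $\sup_{h\neq0}\norm{\Delta(x,h)}/\norm{h}^n$ is
    bounded for $x$ in bounded sets;
  \item[\emph{(b)}] $\Delta(x,h)=o(\norm{h}^n)$ as $h\to0$, for each $x$.
  \end{itemize}
  Then $U$ is $n$ times Fr\'echet differentiable and $D^kU=U_k$ for
  $k\leq n$.
\end{lemma}
\begin{proof}
  Fix $x\in E$, $0\leq j<n$ and $0<\delta\leq1$. For
  $0<\norm{h}\leq1$ consider the polynomial
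  \[
    Q(\zeta):=P_{x+h}(\zeta)-P_x(h+\zeta)
    =\Delta(x,h+\zeta)-\Delta(x+h,\zeta).
  \]
  By (b) and (a), on the ball $\norm{\zeta}\leq\delta\norm{h}$ it is
  bounded by $(o(1)+C\delta^n)\norm{h}^n$ as $h\to0$, with $C$
  independent of $\delta$ and $h$. Since $n-j\geq1$, \eqref{eq:poly}
  yields
  \[
    \norm{U_j(x+h)-D^jP_x(h)}=\norm{D^jQ(0)}
    \lesssim\bigl(\delta^{-j}o(1)+C\delta\bigr)\norm{h}.
  \]
  As $\delta$ is arbitrary, the left-hand side is $o(\norm{h})$. But
  $D^jP_x(h)=U_j(x)+U_{j+1}(x)(h,\cdot)+O(\norm{h}^2)$, so $U_j$ is
  Fr\'echet differentiable at $x$ with derivative $U_{j+1}(x)$.
\end{proof}

\subsection{Estimates for convolutions}
Let $S$ be a strongly continuous contraction semigroup on $H$. We
denote by $S*\psi$, $S\diamond\psi$ and $S\diamond_\mu\psi$ the
processes whose values at time $t$ are the integrals of $S(t-s)\psi(s)$
over $]0,t]$ with respect to $ds$, $dW$ and $d\bar\mu$. The integrand
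is assumed measurable and adapted, progressively measurable, and
predictable, respectively. For $r\geq1$ these processes have versions
in $\bS^r$ whenever the corresponding bound below is finite:
\begin{equation}
  \label{eq:max}
  \begin{aligned}
    \norm{S*\psi}_{\bS^r}
    &\leq\norm[\big]{\norm{\psi}_{L^1(0,T;H)}}_r,\\
    \norm{S\diamond\psi}_{\bS^r}
    &\lesssim\norm[\big]{\norm{\psi}_{L^2(0,T;\cL^2(K,H))}}_r,\\
    \norm{S\diamond_\mu\psi}_{\bS^r}
    &\lesssim\norm[\big]{\norm{\psi}_{L^\alpha(\nu;H)}}_r
    &&\text{if } r\leq2,\ \alpha\in\{r,2\},\\
    \norm{S\diamond_\mu\psi}_{\bS^r}
    &\lesssim\norm[\big]{\norm{\psi}_{L^2(\nu;H)}
      +\norm{\psi}_{L^r(\nu;H)}}_r
    &&\text{if } r\geq2.
  \end{aligned}
\end{equation}
The first bound is the triangle inequality. For $S=I$ the others are
the inequalities of Burkholder--Davis--Gundy and of Novikov and
Bichteler--Jacod \cite[\S3]{MR}. They extend to general $S$ by
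Sz.-Nagy's dilation theorem, see \cite{HS} and \cite[\S5]{MR}.

\section{Well-posedness}
\label{sec:WP}
Our standing assumptions are those of \cite{MS}. We suppress the
variables $\omega$, $t$, $z$ of the coefficients. A coefficient $\phi$
is said to be \emph{controlled} by a function $g\geq0$ of these
variables if, for all their values,
\[
  \norm{\phi(a)-\phi(a')}\leq g\norm{a-a'},\qquad
  \norm{\phi(a)}\leq g\,(1+\norm{a})\qquad\forall a,a'\in H.
\]
\begin{itemize}
\item[(A)] The operator $-A$ generates a strongly continuous
  contraction semigroup $S$ on $H$. The coefficients $f$, $B$, $G$ take
  values in $H$, $\cL^2(K,H)$, $H$. For each $a\in H$, $f(a)$ is
  measurable and adapted, $B(a)$ is progressively measurable, and
  $G(a)$ is predictable. Moreover, $f$ and $B$ are controlled by
  positive constants $C_f$ and $C_B$.
\end{itemize}
The assumption on $G$ depends on an exponent $r\geq1$. It is the
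conjunction of (A4) and (A5${}_r$) of \cite{MS} at that exponent, and
all the objects in it may vary with $r$.
\begin{itemize}
\item[(A${}_r$)] If $1<r<2$, then $G=G_1+G_2$, where $G_i$ is
  predictable and controlled by a predictable function $g_i$.
  Otherwise $G$ is controlled by a predictable function $g$, and we set
  $g_1=g_2=g$. There is an increasing function $\kappa$ with
  $\kappa(0+)=0$ such that, for all $\omega$ and $0\leq s<t\leq T$,
  \[
    1_{\{r>1\}}\norm{g_11_{]s,t]}}_{L^r(\nu)}
    +\norm{g_21_{]s,t]}}_{L^2(\nu)}\leq\kappa(t-s).
  \]
\end{itemize}
To handle all terms together, we call the coefficients $\phi$ in the
following table the \emph{components} of the equation at the exponent
$r$. Each comes with a control $g_\phi$, a convolution $J_\phi$, and a
norm $\abs{\cdot}_\phi$, which is computed for fixed $\omega$.
\[
  \begin{array}{c|cccccc}
    \phi & f & B & G\ (r=1) & G_1\ (1<r<2) & G_2\ (1<r<2) & G\ (r\geq2)\\
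    \hline
    g_\phi & C_f & C_B & g & g_1 & g_2 & g\\
    J_\phi & S* & S\diamond & S\diamond_\mu & S\diamond_\mu
      & S\diamond_\mu & S\diamond_\mu\\
    \abs{\cdot}_\phi & L^1(0,T) & L^2(0,T) & L^2(\nu) & L^r(\nu)
      & L^2(\nu) & L^2(\nu)\cap L^r(\nu)
  \end{array}
\]
After enlarging $\kappa$, \eqref{eq:max} and (A${}_r$) give, for every
component,
\begin{equation}
  \label{eq:J}
  \norm{J_\phi\psi}_{\bS^r}\lesssim\norm[\big]{\abs{\psi}_\phi}_r,
  \qquad \abs{g_\phi1_{]s,t]}}_\phi\leq\kappa(t-s).
\end{equation}
In particular, for any random variable $\xi\geq0$,
\begin{equation}
  \label{eq:dom}
  \norm{\psi}\leq\xi\,g_\phi1_{]s,t]}\quad\Longrightarrow\quad
  \norm{J_\phi\psi}_{\bS^r}\lesssim\kappa(t-s)\norm{\xi}_r.
\end{equation}
Set
\[
  N(v):=\sum_\phi J_\phi\,\phi(v_-)
  =S*f(v)+S\diamond B(v)+S\diamond_\mu G(v_-),
\]
where the equality holds because $v=v_-$ at all but countably many
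times. A \emph{mild solution} to \eqref{eq:1} in $\bS^r$ is a process
$u\in\bS^r$ such that $u=S(\cdot)x+N(u)$.

\begin{prop}
  \label{prop:WP}
  Assume \emph{(A${}_r$)}. Then $I-N$ is a bijection of $\bS^r$, and
  its inverse is Lipschitz continuous with a constant depending only on
  $r$, $T$ and $\kappa$. Hence, for every $x\in\bL^r$, equation
  \eqref{eq:1} has a unique mild solution $U(x)\in\bS^r$, and
  \begin{equation}
    \label{eq:stab}
    \norm{U(x)-v}_{\bS^r}\lesssim\norm{S(\cdot)x+N(v)-v}_{\bS^r}
    \qquad\forall v\in\bS^r.
  \end{equation}
  In particular, $\norm{U(x)}_{\bS^r}\lesssim1+\norm{x}_{\bL^r}$.
\end{prop}
\begin{proof}
  By \eqref{eq:dom} with $\xi=1+v^*$, $N$ maps $\bS^r$ into itself.
  For $\lambda>0$, endow $\bS^r$ with the equivalent norm
  $[v]:=\sup_{t\leq T}e^{-\lambda t}\norm{v_t^*}_r$. Let
  $v,v'\in\bS^r$, $t\leq T$ and $\delta>0$. Up to time $t$, the process
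  $N(v)-N(v')$ depends only on the integrands on $]0,t]$. Split this
  interval at $t-\delta$, the first part being empty if $t\leq\delta$,
  and apply \eqref{eq:dom} to each part. This gives
  \[
    \norm[\big]{(N(v)-N(v'))^*_t}_r\lesssim
    \bigl(\kappa(T)e^{\lambda(t-\delta)}+\kappa(\delta)e^{\lambda t}\bigr)
    [v-v'].
  \]
  Choosing $\delta$ small and then $\lambda$ large, we obtain
  $[N(v)-N(v')]\leq\frac12[v-v']$. The claim on $I-N$ follows from the
  contraction principle. Finally, $U(x)=(I-N)^{-1}S(\cdot)x$, which
  gives \eqref{eq:stab}. The last bound is the case $v=0$.
\end{proof}

\section{Fr\'echet differentiability of arbitrary order}
\label{sec:F}
Throughout this section $n\geq1$, $m\geq0$ and $p\geq1$, with the
convention that $m=0$ if $n=1$, and
\[
  q>(m+n)p.
\]
For every $r\in[p,q]$ we assume (A${}_r$), as well as the following
condition on the components at the exponent $r$.
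\begin{itemize}
\item[(F${}^n$)] Every component $\phi$ is $n$ times Fr\'echet
  differentiable in its $H$-valued argument, and
  $\norm{D^n\phi(a)}\lesssim g_\phi(1+\norm{a})^m$, uniformly in all
  variables.
\end{itemize}
For $n=1$ this bound is automatic. For $n\geq2$ it is imposed in
\cite{MS} on all the derivatives of orders $2,\ldots,n$. By uniqueness
in $\bS^p$, the solution $U(x)$ with $x\in\bL^q$ does not depend on
$r\in[p,q]$.

Let $\theta:=m/(n-1)$, or $\theta:=0$ if $n=1$. Then
\begin{equation}
  \label{eq:growth}
  \norm{D^j\phi(a)}\lesssim g_\phi(1+\norm{a})^{(j-1)\theta},
  \qquad 1\leq j\leq n.
\end{equation}
For $j=n$ this is (F${}^n$). For $j<n$, let
$\rho:=(1+\norm{a})^{-\theta}\leq1$. By Lipschitz continuity and
\eqref{eq:lagr}, the polynomial $\cT_a^{n-1}-\phi(a)$ is bounded on the
ball of radius $\rho$ by a multiple of
$g_\phi\bigl(\rho+(1+\norm{a})^m\rho^n\bigr)=2g_\phi\rho$, and
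\eqref{eq:poly} gives \eqref{eq:growth}.

We keep track of integrability by the weights $w_k:=k+(k-1)\theta$.
They increase from $w_1=1$ to $w_n=m+n$ and satisfy
\begin{equation}
  \label{eq:w}
  (j-1)\theta+w_{k_1}+\cdots+w_{k_j}=w_{k_1+\cdots+k_j}.
\end{equation}

Let $x\in\bL^q$ and $u:=U(x)$, and define
\[
  N_j(v_1,\ldots,v_j):=\sum_\phi J_\phi\,
  D^j\phi(u_-)(v_{1-},\ldots,v_{j-}).
\]
The integrands have the required measurability, being iterated limits
of difference quotients of $\phi$. By linearity, $N_j$ does not depend
on how $G$ is split into components. Differentiating \eqref{eq:1}
formally in the directions $h_1,\ldots,h_k\in\bL^q$ leads to the
equations
\begin{equation}
  \label{eq:var}
  u^{(k)}(h_1,\ldots,h_k)=1_{\{k=1\}}S(\cdot)h_1
  +\sum_{\pi\in\Pi_k}N_{\abs{\pi}}
  \bigl(u^{(\abs{b})}(h_b)\bigr)_{b\in\pi},\qquad 1\leq k\leq n,
\end{equation}
where $h_b:=(h_i)_{i\in b}$. The partition with one block contributes
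$N_1u^{(k)}$, and the others involve only lower orders. Thus
\eqref{eq:var} is the mild form of
\[
  du^{(k)}+Au^{(k)}dt=\bigl(\Psi_k+Df(u)u^{(k)}\bigr)dt
  +\bigl(\Phi_k+DB(u)u^{(k)}\bigr)dW
  +\int_Z\bigl(\Theta_k+DG(u_-)u^{(k)}_-\bigr)d\bar\mu,
\]
with initial value the identity if $k=1$ and zero otherwise. Here
$\Psi_k$, $\Phi_k$, $\Theta_k$ are, as in \cite{MS}, the lower-order
terms in the chain rule for $f(u)$, $B(u)$, $G(u_-)$.

\begin{prop}
  \label{prop:var}
  The equations \eqref{eq:var} have unique $\bS^p$-valued solutions
  $u^{(1)},\ldots,u^{(n)}$. Each $u^{(k)}$ is symmetric and $k$-linear,
  and
  \[
    \norm{u^{(k)}(h_1,\ldots,h_k)}_{\bS^{q/w_k}}\lesssim
    (1+\norm{x}_{\bL^q})^{(k-1)\theta}\prod_{i=1}^k\norm{h_i}_{\bL^q}.
  \]
\end{prop}
\begin{proof}
  The linear coefficients $a\mapsto D\phi(u_-)a$ are controlled by
  $g_\phi$. By Proposition~\ref{prop:WP}, $I-N_1$ is therefore
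  invertible on $\bS^r$ for each $r\in[p,q]$, with a bound on the
  inverse that does not depend on $x$. This gives uniqueness, and
  settles the case $k=1$.

  Let $k\geq2$, assume the claim for lower orders, and take
  $r:=q/w_k\in[p,q]$. By \eqref{eq:growth}, the integrands associated
  with a partition $\pi$ into $j\geq2$ blocks are bounded by a multiple
  of $\xi g_\phi$, where
  \[
    \xi:=(1+u^*)^{(j-1)\theta}\prod_{b\in\pi}
    \bigl(u^{(\abs{b})}(h_b)\bigr)^*.
  \]
  By \eqref{eq:w}, H\"older's inequality applies and gives
  \[
    \norm{\xi}_r\leq\norm{1+u^*}_q^{(j-1)\theta}
    \prod_{b\in\pi}\norm{u^{(\abs{b})}(h_b)}_{\bS^{q/w_{\abs{b}}}}
    \lesssim(1+\norm{x}_{\bL^q})^{(k-1)\theta}
    \prod_{i=1}^k\norm{h_i}_{\bL^q}.
  \]
  By \eqref{eq:dom}, the sum in \eqref{eq:var} over all such partitions
  obeys the same bound in $\bS^r$. This sum is symmetric and $k$-linear
  in $h_1,\ldots,h_k$, and applying $(I-N_1)^{-1}$ to it yields
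  $u^{(k)}$.
\end{proof}

The next lemma is deterministic: the variables $\omega$, $t$, $z$ are
frozen, so that $g_\phi$ is a number.

\begin{lemma}
  \label{lm:R}
  Let $\phi$ be a component, and let $a,y_1,\ldots,y_n\in H$ and
  $\Lambda\geq1$ satisfy $1+\norm{a}\leq\Lambda$ and
  $\norm{y_k}\leq\Lambda^{w_k}$ for all $k$. For $\eps>0$ set
  \begin{equation}
    \label{eq:R}
    R_\phi:=\phi\Bigl(a+\sum_{k=1}^n\frac{\eps^k}{k!}y_k\Bigr)-\phi(a)
    -\sum_{k=1}^n\frac{\eps^k}{k!}\sum_{\pi\in\Pi_k}
    D^{\abs{\pi}}\phi(a)(y_{\abs{b}})_{b\in\pi}.
  \end{equation}
  Then
  \begin{itemize}
  \item[\emph{(i)}] $\norm{R_\phi}\lesssim g_\phi\,\eps^n\Lambda^{m+n}$
    for all $\eps>0$;
  \item[\emph{(ii)}] for fixed $a$ and $\Lambda$, $R_\phi=o(\eps^n)$ as
    $\eps\to0$, uniformly in $y_1,\ldots,y_n$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Put $\zeta:=\sum_{k=1}^n\eps^ky_k/k!$ and
  $\tau:=\eps\Lambda^{1+\theta}$, so that
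  $\eps^k\Lambda^{w_k}=\Lambda^{-\theta}\tau^k$. The bound in (i) then
  reads $\norm{R_\phi}\lesssim g_\phi\Lambda^{-\theta}\tau^n$. By
  multilinearity, $\cT_a^n(\zeta)-\phi(a)$ is a fixed finite linear
  combination of monomials
  \[
    \eps^kD^j\phi(a)(y_{k_1},\ldots,y_{k_j}),\qquad k=k_1+\cdots+k_j.
  \]
  By \eqref{eq:growth} and \eqref{eq:w}, a monomial of degree $k$ has
  norm $\lesssim g_\phi\eps^k\Lambda^{w_k}=g_\phi\Lambda^{-\theta}\tau^k$.
  By \eqref{eq:chain}, applied to $\eps\mapsto\cT_a^n(\zeta)$ at
  $\eps=0$, the terms of degree $k\leq n$ add up to the double sum in
  \eqref{eq:R}.

  If $\tau\geq1$, the double sum is thus
  $\lesssim g_\phi\Lambda^{-\theta}\tau^n$. So is
  $\phi(a+\zeta)-\phi(a)$, by Lipschitz continuity, because
  $\norm{\zeta}\leq2\Lambda^{-\theta}\tau^n$.

  If $\tau\leq1$, then $\norm{\zeta}\leq2\Lambda^{-\theta}\tau\leq2$.
  Estimating the terms of degree $k>n$, we get
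  \[
    \norm{R_\phi}\lesssim\norm{\phi(a+\zeta)-\cT_a^n(\zeta)}
    +g_\phi\Lambda^{-\theta}\tau^{n+1}.
  \]
  By \eqref{eq:lagr} and \eqref{eq:growth}, the first summand is
  $\lesssim g_\phi\Lambda^{(n-1)\theta}(\Lambda^{-\theta}\tau)^n
  =g_\phi\Lambda^{-\theta}\tau^n$, which proves (i). The same display
  and \eqref{eq:peano} prove (ii), since $\tau\leq1$ and
  $\norm{\zeta}\leq2\Lambda\eps$ for small $\eps$.
\end{proof}

We come to the main result.

\begin{thm}
  \label{thm:main}
  Let $n\geq1$, $p\geq1$ and $q>(m+n)p$, with $m=0$ if $n=1$. Assume
  \emph{(A)}, and that \emph{(A${}_r$)} and \emph{(F${}^n$)} hold for
  all $r\in[p,q]$. Then the solution map $U:\bL^q\to\bS^p$ is $n$ times
  Fr\'echet differentiable. For $1\leq k\leq n$, the derivative
  $D^kU(x)\in\cL_k(\bL^q;\bS^p)$ is the unique solution $u^{(k)}$ to
  \eqref{eq:var}.
\end{thm}
\noindent This contains \cite[Theorem~6.5]{MS}. Indeed, for $n=1$
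condition \eqref{eq:MS} reads $q>p$, and for $n\geq2$ one has
$(m+n)!/(m+1)!=(m+2)\cdots(m+n)\geq m+n$.
\begin{proof}
  We check conditions (a) and (b) of Lemma~\ref{lm:conv} for
  $U_k(x):=u^{(k)}$, using the components at the exponent $p$. Let
  $\norm{h}_{\bL^q}=1$ and $\eps>0$, and set
  \[
    y_k:=u^{(k)}(h,\ldots,h),\qquad
    v:=P_x(\eps h)=u+\sum_{k=1}^n\frac{\eps^k}{k!}y_k\in\bS^p.
  \]
  Let $R_\phi$ be given by \eqref{eq:R}, with $u_-$ and $y_{k-}$ in
  place of $a$ and $y_k$. Multiplying \eqref{eq:var} by $\eps^k/k!$,
  summing over $k$, and adding the equation for $u$, we find
  \[
    S(\cdot)(x+\eps h)+N(v)-v=\sum_\phi J_\phi R_\phi.
  \]
  Hence, by \eqref{eq:stab} and \eqref{eq:J},
  \[
    \eps^{-n}\norm{U(x+\eps h)-P_x(\eps h)}_{\bS^p}\lesssim\norm{X}_p,
    \qquad X:=\eps^{-n}\sum_\phi\abs{R_\phi}_\phi.
  \]
  Lemma~\ref{lm:R} applies pointwise with
  $\Lambda:=1+u^*+\sum_{k=1}^n(y_k^*)^{1/w_k}$. Part (i) of that lemma,
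  \eqref{eq:J}, and Propositions~\ref{prop:WP} and~\ref{prop:var} give
  \begin{equation}
    \label{eq:X}
    X\lesssim\Lambda^{m+n},\qquad
    \norm{\Lambda}_q\lesssim1+\norm{x}_{\bL^q}.
  \end{equation}
  Since $q>(m+n)p$, we get
  $\norm{X}_p\lesssim(1+\norm{x}_{\bL^q})^{m+n}$, which proves (a).

  To prove (b), fix $x$, take any sequences $\eps_i\to0$ and
  $\norm{h_i}_{\bL^q}=1$, and denote the corresponding quantities by
  $R_{\phi,i}$, $\Lambda_i$, $X_i$. We must show that
  $\norm{X_i}_p\to0$. Let $M\geq1$. As $u$ does not depend on $i$,
  Lemma~\ref{lm:R} with $\Lambda=M$ shows that the functions
  $1_{\{\Lambda_i\leq M\}}\eps_i^{-n}R_{\phi,i}$ tend to zero pointwise
  and are bounded by a multiple of $M^{m+n}g_\phi$. We have
  $\abs{g_\phi}_\phi\leq\kappa(T)$, so dominated convergence, first for
  fixed $\omega$ and then on $\Omega$, gives
  $\E\,1_{\{\Lambda_i\leq M\}}X_i^p\to0$. (Only Lebesgue integrals are
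  involved, so the indicator need not be adapted.) By \eqref{eq:X},
  \[
    \limsup_{i\to\infty}\E X_i^p
    \lesssim\sup_i\E\,1_{\{\Lambda_i>M\}}\Lambda_i^{(m+n)p}
    \lesssim M^{(m+n)p-q}\,(1+\norm{x}_{\bL^q})^q,
  \]
  and the right-hand side tends to zero as $M\to\infty$.
\end{proof}

\begin{rmk}
  For $n\geq2$ the conclusion can fail for every $q$ with
  $p\leq q<(m+n)p$. Take $H=\mathbb{R}^2$, $A=0$, $B=0$, $G=0$ and
  $f(a_1,a_2)=(0,\eta(a_1))$, where $\eta$ is smooth, vanishes on
  $]-\infty,0]$, and satisfies $\eta'(s)=\sin(s^{1+\theta})$ for
  $s\geq1$. Then $U(x)(t)=(x_1,x_2+t\eta(x_1))$ and
  \[
    \eta^{(n)}(s)=(1+\theta)^{n-1}s^m\sin^{(n-1)}(s^{1+\theta})+o(s^m)
    \qquad\text{as }s\to\infty.
  \]
  Thus (F${}^n$) holds, and there are $s_i\geq2^i$, $i\geq1$, with
  $\abs{\eta^{(n)}(s_i)}\geq s_i^m/2$. Let $\cF_0$ be non-atomic, let
  $q<q'<(m+n)p$, and choose disjoint $E_i\in\cF_0$ with
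  $\P(E_i)=s_i^{-q'}$. The vectors $h_i:=(s_i1_{E_i},0)$ lie in the
  unit ball of $\bL^q$, and $x:=\sum_ih_i\in\bL^q$. The $n$-th
  derivative of $\eps\mapsto U(x+\eps h_i)$ at zero has $\bS^p$ norm at
  least $Ts_i^{m+n-q'/p}/2$, which tends to infinity with $i$. Hence
  $U$ is not $n$ times Fr\'echet differentiable at $x$. We make no
  claim about the borderline case $q=(m+n)p$.
\end{rmk}

\end{document}
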